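\documentclass[onecolumn,aps,prd,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks]{hyperref}
\newcommand{\sub}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Br}{\mathcal B}
\newcommand{\um}{\,\mu\mathrm{m}}

\begin{document}

\title{Testing Lepton Flavour Universality with Lepton Delays in
\texorpdfstring{$\Upsilon(4S)$}{Y(4S)} Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $R(X)=\Gamma(B\to X\tau\nu)/\Gamma(B\to Xe\nu)$ can be extracted from $\Upsilon(4S)\to e\mu X$ events without identifying a $\tau$ or measuring missing momentum. At an asymmetric collider, electrons from $\tau$ decays are on average displaced along the boost. Their energy-weighted displacement obeys a sum rule whose coefficient is independent of the momentum and polarisation of the $\tau$. Neutral $B$ mixing cancels without a cut on decay times, and leptons from charm are removed by a subtraction based on reconstructed charmed hadrons. The same subtraction makes an earlier relation between inclusive dilepton rates and $R(X)$ exact. For an electron threshold of $0.3$~GeV, the acceptance of the sum rule is $0.961\pm0.024$ whatever the dynamics of the $B$ decay. A further term, due to the delay of the muon, has a known sign and vanishes if the muon is replaced by a reconstructed $B^\pm$. The method needs tens of ab$^{-1}$ and control of track biases well below a micron.
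\end{abstract}

\maketitle

\section{Introduction}

In the Standard Model (SM) the three charged leptons have the same gauge couplings. Measurements of $R(D)$ and $R(D^*)$ continue to challenge this lepton flavour universality (LFU) at more than $3\sigma$~\cite{PR}. The inclusive ratio
\begin{equation}
R(X)\equiv\frac{\Gamma(B\to X\tau\nu)}{\Gamma(B\to Xe\nu)}
\end{equation}
offers an independent test, since its SM value, $0.220\pm0.004$~\cite{RV}, requires no exclusive form factors.

The experimental determination does not share this advantage. LEP measured the semitauonic rate only for a mixture of $b$ hadrons (see Ref.~\cite{RV}). Belle~II found $0.228\pm0.016\pm0.036$, averaged over light leptons, by fitting the lepton momentum and missing mass in events with a reconstructed $B$ meson~\cite{BelleII}. The uncertainties from form factors, branching fractions and the reweighting of simulated decays add in quadrature to $14\%$, although several of them should shrink with more data.

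Descotes-Genon, Fajfer, Kamenik and Novoa-Brunet~\cite{DFKN} proposed instead to compare the inclusive rates of $\Upsilon(4S)\to\mu\tau_{\rm had}X$ and $\Upsilon(4S)\to\mu eX$, where $\tau_{\rm had}$ is a hadronically decaying $\tau$. Their relation to $R(X)$ has three limitations. Mixing is reduced to the percent level by a cut that discards half of the events. Charm decays give corrections of $28\%$ to $150\%$, to be suppressed by cuts of unknown efficiency. Finally, $\tau_{\rm had}$ must be identified in an inclusive environment.

In the following we remove all three. We first construct a charm-subtracted sum over lepton pairs, $\sub{\cdots}$, which obeys
\begin{equation}\label{eq:count}
\frac{\sub{1}_{\mu\tau_{\rm had}}}{\sub{1}_{\mu e}}
=\frac{\Br(\tau\to\tau_{\rm had})\,R(X)}{1+\Br_e R(X)}\,,\qquad
\Br_e\equiv\Br(\tau\to e\nu\bar\nu)\,,
\end{equation}
with no correction from mixing or charm.

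We then dispense with $\tau_{\rm had}$. Let $z_\ell$ be the laboratory coordinate, along the boost axis, of the point where a lepton track passes closest to that axis. Define $T_\ell=z_\ell/(\beta\gamma)$, where $\beta\gamma\simeq0.28$ is the $\Upsilon(4S)$ boost at Belle~II and $c=1$. Each $e\mu$ pair receives a weight
\begin{equation}\label{eq:W}
W=g(E_\mu)\,w(E_e)\,\Omega\,.
\end{equation}
Energies and momenta refer to the $\Upsilon(4S)$ frame. The function $g\geq0$ selects hard muons, $w$ imposes the electron threshold, and $\Omega$ is any function of the two directions and of the product of the charges. Our main result is
\begin{equation}\label{eq:main}
\mathcal T\equiv\frac{\sub{W E_e\,(T_e-T_\mu)+\Delta}}{\sub{W}}
=\frac{\mathcal A}{a}\,\frac{\kappa\,R(X)}{1+\Br_e R(X)}-\bar E_e\,\bar T_\mu\,,
\qquad
\kappa=\frac{7}{20}\,m_\tau\tau_\tau\Br_e\simeq9.6\um\,\mathrm{GeV}\,.
\end{equation}
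Here $\Delta$ is a known function of the lepton momenta that compensates for the slow motion of the $B$ mesons, leaving kinematic corrections at the percent level. The acceptances $\mathcal A$ and $a$ equal one for $w=1$, and $\bar E_e$ is the measured mean electron energy. The mean muon delay $\bar T_\mu$ is non-negative and is itself proportional to the semitauonic rate. The constant $\kappa$ involves only properties of the $\tau$, so it is unchanged by hadronic effects or by new physics in $b\to q\tau\nu$.

Several ingredients have precedents. ARGUS separated primary from secondary leptons through charge and angular correlations~\cite{ARGUS}. Dunietz stressed the limitations of that method, and reviewed the older practice of folding measured $D$ spectra with $D\to\ell X$~\cite{Dunietz}. Our subtraction extends this folding to pairs and vertex positions, in the spirit of embedding techniques~\cite{CMS}. Dilepton $\Delta z$ distributions have long been used to measure mixing, with cascade leptons as a background~\cite{BaBarmix}. The transverse impact parameter is known to be approximately boost independent for a fast parent~\cite{BH}, and boost-independent weights of the lepton energy were constructed in Ref.~\cite{KSSY} for mass measurements. To our knowledge, the sum rule behind Eq.~\eqref{eq:main}, which holds at any $\tau$ velocity, is new.

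\section{Analysis of the decay chain}

\subsection{\texorpdfstring{$\Upsilon(4S)$}{Y(4S)} decay and track positions}

We assume that rates are corrected for efficiency and that the continuum is subtracted. Leptons from conversions, charmonium and light hadrons, and misidentified hadrons, are taken to be removed with control samples. We neglect flavour-changing neutral currents and non-$B\bar B$ decays of the $\Upsilon(4S)$, the latter being below $1\%$~\cite{DFKN}. Isospin symmetry is used only for the semileptonic widths of the $B$ mesons.

The two mesons have velocities $\pm\bm v$, with $v\simeq0.06$. They follow a $\sin^2\theta$ distribution about the beam direction $\hat{\bm b}$, so odd moments of $\bm v$ vanish and
\begin{equation}
\Sigma^{ij}\equiv\langle v^iv^j\rangle=\frac{v^2}{5}\left(2\delta^{ij}-\hat b^i\hat b^j\right).
\end{equation}
Having no spin, each meson decays isotropically in its rest frame.

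Consider a lepton of momentum $(E,\bm p)$ emitted at the point $(t,\bm r)$, measured from the $\Upsilon(4S)$ decay. Its world line $(t,\bm r)+s\,(E,\bm p)$ is closest to the boost axis at $s_0=-\bm r_\perp\cdot\bm p_\perp/p_\perp^2$. Boosting this point to the laboratory gives $z_\ell=\gamma[r_z+\beta t+s_0(p_z+\beta E)]$, that is
\begin{equation}\label{eq:T}
T=t-\bm A\cdot\bm r\,,\qquad
\bm A=\Big(E+\frac{p_z}{\beta}\Big)\frac{\bm p_\perp}{p_\perp^2}-\frac{\hat{\bm z}}{\beta}\,,\qquad
\bm A\cdot\bm p=E\,.
\end{equation}
We take $\Omega$ to vanish near the axis, where $\bm A$ is singular.

Since $T$ is linear in the emission point, each flight in a decay chain contributes additively. The longitudinal position of the collision cancels in $T_e-T_\mu$. Its transverse position averages out if the axis passes through the centre of the beam spot. Any unbiased error on $z_\ell$ also averages out, so the resolution function is not needed, provided that the selection does not truncate the distribution of $z_\ell$.

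\subsection{Lepton production}\label{sec:production}

We call a lepton primary if it comes from $b\to q\ell\nu$ or $b\to q(\tau\to\ell\nu\bar\nu)\nu$. We consider only primary leptons until Sec.~\ref{sec:charm}, where we show that $\sub{\cdots}$ is precisely the sum over primary pairs. For now we also set $v=0$.

A direct lepton has $T=t_B$, the decay time of its parent meson. For a lepton from a $\tau$ of four-velocity $u$ and proper decay time $t_\tau$,
\begin{equation}
T=t_B+t_\tau\,(u^0-\bm A\cdot\bm u)\,.
\end{equation}
We call the second term the delay. The time $t_\tau$ has mean $\tau_\tau$ and is independent of all momenta. Because the $B$ decay is isotropic, the distribution of $\bm u$ at fixed $\bm p$ is symmetric about $\bm p$. Averaging over this azimuth replaces $\bm u$ by $(\bm u\cdot\bm p)\,\bm p/|\bm p|^2$. Using $\bm A\cdot\bm p=E$, the mean delay is
\begin{equation}\label{eq:d}
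d=\tau_\tau\Big(u^0-\frac{E\,\bm u\cdot\bm p}{|\bm p|^2}\Big)\,.
\end{equation}
It does not depend on the direction of the lepton relative to the boost, and it is positive whenever the lepton is faster than the $\tau$. For an electron $|\bm p|=E$, and
\begin{equation}\label{eq:inv}
E\,d=\tau_\tau\,u\cdot p=\tau_\tau E^*\,,
\end{equation}
where $E^*$ is the electron energy in the $\tau$ rest frame.

The distribution of $E^*$ does not depend on how the $\tau$ was produced. Let $\xi=2E^*/m_\tau$, let $c$ be the cosine of the decay angle relative to the $\tau$ flight direction, and let $P$ be the longitudinal polarisation of the $\tau^-$ (or minus that of the $\tau^+$). At tree level~\cite{PDG},
\begin{equation}\label{eq:michel}
dN=\xi^2\,[\,3-2\xi+Pc\,(1-2\xi)\,]\,d\xi\,dc\,,
\end{equation}
so that $\langle E^*\rangle=7m_\tau/20$ for any $P$.\footnote{Radiative corrections to the $\tau$ decay shift $\langle E^*\rangle$, and hence $\kappa$, but leave Eq.~\eqref{eq:inv} intact. We use $\tau_\tau=87.0\um$ and $\Br_e=0.178$~\cite{PDG}.}

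Write $n_\ell[f]$ for the mean, per $B$ decay, of the sum of $f(E)$ over primary leptons $\ell$. Write $\delta_\ell[f]$ for the same sum weighted by the delay. Then
\begin{equation}\label{eq:sumrule}
\delta_e[Ew]=\mathcal A\,\kappa\,\Br(B\to X\tau\nu)\,,\qquad
n_e[w]=a\,\Br(B\to Xe\nu)\,[1+\Br_eR(X)]\,.
\end{equation}
Here $\mathcal A=\langle E^*w(E)\rangle/\langle E^*\rangle$ is an average over electrons from $\tau$ decays, and $a$ is the average of $w$ over all primary electrons. For $w=1$, the first equation is the announced sum rule: the energy-weighted delay counts $\tau$ leptons, whatever their momenta and polarisations.

A threshold $w=\theta(E-E_{\rm min})$ brings back a dependence on the $B$ decay, which we now bound. For a $\tau$ of rapidity $\eta$, set $C=\cosh\eta$, $S=\sinh\eta$ and $y=2E_{\rm min}/m_\tau$. The electron is lost if $\xi<\xi_0\equiv y/(C+Sc)$. Kinematics imposes $e^\eta\leq m_B/m_\tau$, so $\xi_0\leq1$ for every $\tau$ as long as
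\begin{equation}\label{eq:Emin}
E_{\rm min}\leq\frac{m_\tau^2}{2m_B}=0.30~\mathrm{GeV}\,.
\end{equation}
Integrating $\xi\,dN$ up to $\xi_0$ and dividing by $\langle\xi\rangle=7/10$, we find the lost fraction
\begin{equation}\label{eq:L}
L=\frac{10}{7}\int_{-1}^1\frac{dc}{2}\left[\frac32\xi_0^4-\frac45\xi_0^5+Pc\Big(\frac12\xi_0^4-\frac45\xi_0^5\Big)\right]=L_0+PL_1\,.
\end{equation}
The angular average of $(C+Sc)^{-k}$ is $I_k=\sinh[(k-1)\eta]/[(k-1)S]$, and that of $c\,(C+Sc)^{-k}$ is $(I_{k-1}-CI_k)/S$. Hence
\begin{equation}
L_0=\frac{10}{7}y^4\left[\frac{4C^2-1}{2}-\frac45\,y\,C(2C^2-1)\right],\qquad
L_1=\frac{10}{7}y^4S\left[\frac{4}{15}\,y\,(6C^2-1)-\frac23C\right].
\end{equation}

Take the largest threshold allowed by Eq.~\eqref{eq:Emin}, so that $y=0.3366$, $1\leq C\leq1.654$ and $S\leq1.318$. The derivative $dL_0/dC\propto4C-\frac45y(6C^2-1)$ is concave and positive at both ends of the range. Thus $L_0$ increases, from $0.0226$ to $0.0546$. The bracket in $L_1$ increases from $-0.218$ to $0.281$, so $|L_1|<0.007$. Since $|P|\leq1$, we have $0.015<L<0.062$. As $\mathcal A$ is an average of $1-L$,
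\begin{equation}\label{eq:A}
0.938<\mathcal A<0.985
\end{equation}
for every distribution of $\tau$ momenta and polarisations. For a higher threshold, Eq.~\eqref{eq:L} holds with $\xi_0\to\min(\xi_0,1)$, and the range must be recomputed. The factor $a$ differs from one by about $1\%$. It is the usual low-energy extrapolation of the inclusive electron spectrum.

\subsection{Mixing effects and \texorpdfstring{$B$}{B}-meson motion}\label{sec:mixing}

A $b$ quark gives at most one primary lepton, so a primary $e\mu$ pair always involves both mesons. These decays are flavour specific. The two decay times are therefore independent of the momenta, with density~\cite{BaBarbook}
\begin{equation}\label{eq:P}
P^k_\pm(t_e,t_\mu)=\frac{1}{2\tau_k^2}\,e^{-(t_e+t_\mu)/\tau_k}\left[1\pm\cos\frac{x_k(t_e-t_\mu)}{\tau_k}\right].
\end{equation}
The upper sign is for opposite charges and the lower for equal charges. The index $k=u,d$ labels charged and neutral mesons, with $x_u=0$ and $x_d\simeq0.77$.

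This density is symmetric in the two times. The $B$ lifetimes therefore drop out of the mean of $T_e-T_\mu$, separately for each charge combination. A width difference or $|q/p|\neq1$ would not spoil this: the first replaces the $1$ by $\cosh[\Delta\Gamma(t_e-t_\mu)/2]$, and the second multiplies the density by a constant.

At $v=0$ the lepton directions are isotropic and independent of the energies, so $\Omega$ can be replaced by its angular average $\bar\Omega_\pm$. By isospin, $n_\ell$ and $\delta_\ell$ for species $k$ are $\tau_k/\tau_B$ times their values for a reference lifetime $\tau_B$. With production fractions $f_k$, we obtain
\begin{align}
\sub{W}&=\mathcal C\,n_\mu[g]\,n_e[w]\,,\nonumber\\
\sub{WE_e(T_e-T_\mu)}&=\mathcal C\,\big(n_\mu[g]\,\delta_e[Ew]-\delta_\mu[g]\,n_e[Ew]\big)\,,\label{eq:fact}\\
\mathcal C&=\sum_kf_k\frac{\tau_k^2}{\tau_B^2}\sum_\pm\bar\Omega_\pm\Big(1\pm\frac{1}{1+x_k^2}\Big)\,.\nonumber
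\end{align}
Mixing enters only through $\mathcal C$, which cancels in the ratio for any $\Omega$ with $\mathcal C\neq0$. Inserting Eq.~\eqref{eq:sumrule} gives Eq.~\eqref{eq:main} at $v=0$, with
\begin{equation}
\bar E_e=\frac{n_e[Ew]}{n_e[w]}\,,\qquad\bar T_\mu=\frac{\delta_\mu[g]}{n_\mu[g]}\,.
\end{equation}

The motion of the mesons cannot be ignored, because $\tau_Bv^2\simeq2\um$ is comparable with the mean delay. Let $\bm v$ be the velocity of the meson that gives the electron. By Eq.~\eqref{eq:T}, the two $B$ flights contribute
\begin{equation}
\gamma_B\left[t_e-t_\mu-\bm v\cdot(t_e\bm A_e+t_\mu\bm A_\mu)\right]
\end{equation}
to $T_e-T_\mu$. From Eq.~\eqref{eq:P}, both times have the mean
\begin{equation}
\bar\tau_\pm=\frac{\sum_kf_k\tau_k^3\,[1\pm(1+x_k^2)^{-2}]}{\sum_kf_k\tau_k^2\,[1\pm(1+x_k^2)^{-1}]}\,.
\end{equation}
The $B$ flights thus add $-\gamma_B\sub{\bar\tau_\pm\,\bm v\cdot\bm G}$ to the numerator of Eq.~\eqref{eq:main}, where $\bm G=WE_e(\bm A_e+\bm A_\mu)$.

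The lepton momenta $\bm k_e$ and $\bm k_\mu$ in the respective $B$ frames are independent of $\bm v$. To first order, $\bm p_e=\bm k_e+E_e\bm v$ and $\bm p_\mu=\bm k_\mu-E_\mu\bm v$. Expanding $\bm G$ and averaging over $\bm v$, we see that this contribution is cancelled up to $O(v^4)$ by
\begin{equation}\label{eq:Delta}
\Delta=\bar\tau_\pm\,\Sigma^{ij}\Big(E_e\frac{\partial}{\partial p_e^j}-E_\mu\frac{\partial}{\partial p_\mu^j}\Big)G^i\,.
\end{equation}
If the weights have sharp edges, the derivatives pick out the measured spectra at those edges.

We neglect two remainders. The first is of relative order $v^2/\beta\simeq1.5\%$ in Eq.~\eqref{eq:fact}. The second is of order $\tau_Bv^4/\beta\simeq0.03\um$ in the mean delay, which is itself about $1.5\um$.

\subsection{Charm pollution}\label{sec:charm}

Lepton charges cannot remove all secondary leptons, even without mixing~\cite{Dunietz}. The $\bar c$ in $b\to c\bar cs$ gives leptons of the same sign as the primary ones. Averaging the $B^-$ and $\bar B^0$ results of Ref.~\cite{BaBarcharm},
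\begin{equation}\label{eq:yields}
\Br(\bar B\to\bar D^0X)\simeq8.4\%\,,\qquad
\Br(\bar B\to D^-X)\simeq2.4\%\,,\qquad
\Br(\bar B\to D_s^-X)\simeq9.1\%\,,
\end{equation}
while the yields of $D^0$, $D^+$ and $D_s^+$ are $63\%$, $23\%$ and $1.3\%$. With $\Br(D_s\to\tau\nu)\simeq5.4\%$~\cite{PDG}, right-sign $\tau$ leptons from $D_s$ decays amount to $20\%$ of the signal. They survive the charge and decay-time requirements of Ref.~\cite{DFKN}. We therefore subtract secondary leptons instead of cutting on them.

Let $F$ be any function of the charges, momenta and $T$ values of an $e\mu$ pair. Consider a weakly decaying charmed hadron $h$ of known momentum and decay vertex, and define
\begin{equation}
K_h^\ell F=\int d\Br(h\to\ell X)\;F\,.
\end{equation}
In the integrand, the lepton $\ell$ is replaced by one from a decay of $h$ at that vertex. The chain $h\to\tau\to\ell$ is included, with the flight of the $\tau$. This kernel requires only the inclusive lepton spectrum of $h$ at rest, which can be measured at charm threshold.

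We reconstruct each species $h$ in a hadronic mode and weight each candidate by the inverse branching fraction of that mode. Denoting such weighted sums by a prime, we define
\begin{equation}\label{eq:sub}
\sub{F}=\Big\langle\sum_{e,\mu}F-{\sum_{h,\mu}}'K_h^eF-{\sum_{e,h}}'K_h^\mu F+{\sum_{h\neq h'}}'K_h^eK_{h'}^\mu F\Big\rangle\,,
\end{equation}
where the average runs over all $\Upsilon(4S)$ decays.

To show that this is the sum over primary pairs, we fix everything in an event except the weak decays of its charmed hadrons. In particular, their momenta and decay points are fixed. Charmed mesons have no spin, so they then decay independently of each other and of the rest of the event.\footnote{We neglect $D^0$--$\bar D^0$ mixing and assume that doubly Cabibbo-suppressed decays are corrected for. For charmed baryons, which give a few percent of the secondary leptons, we neglect spin effects.} Consider the four sums
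\begin{equation}
F_{PP}=\sum_{e_P,\mu_P}F\,,\quad
F_{CP}=\sum_{h,\mu_P}K_h^eF\,,\quad
F_{PC}=\sum_{e_P,h}K_h^\mu F\,,\quad
F_{CC}=\sum_{h\neq h'}K_h^eK_{h'}^\mu F\,,
\end{equation}
where $P$ marks a primary lepton and $h,h'$ run over all charmed hadrons in the event.

A single charm decay cannot give both leptons. A hadron enters a primed sum with a probability that cancels its weight, and it then gives no lepton itself. Averaged over the charm decays, the four sums in Eq.~\eqref{eq:sub} are therefore
\begin{equation}
F_{PP}+F_{CP}+F_{PC}+F_{CC}\,,\qquad F_{CP}+F_{CC}\,,\qquad F_{PC}+F_{CC}\,,\qquad F_{CC}\,.
\end{equation}
With the signs of Eq.~\eqref{eq:sub} they combine to $F_{PP}$. This completes the derivation of Eq.~\eqref{eq:main}.

The argument uses no fragmentation functions and no factorisation of $B$ decay amplitudes. Nor does it assume that $B^-$ and $\bar B^0$ give equal numbers of secondary leptons. They do not: their different $D^0$ and $D^+$ yields~\cite{BaBarcharm} imply wrong-sign electron rates of about $6.6\%$ and $9.0\%$.

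\subsection{Leptons from a single \texorpdfstring{$B$}{B} meson}

The proof above never asks which meson produced a given lepton or charmed hadron. A pair from $b\to(c\to q\ell^+\nu)\ell'^-\bar\nu$ belongs to $F_{CP}$ or $F_{PC}$. A pair from the two charm decays in $b\to c\bar cq$ belongs to $F_{CC}$. Both are thus removed, together with their angular and vertex correlations, without any geometrical cut.

The same proof applies with the electron replaced by a genuine $\tau_{\rm had}$, the kernel then describing $D_{(s)}\to\tau\nu$. The primary $\mu\tau_{\rm had}$ and $\mu e$ rates share the factor $\mathcal C\,n_\mu[g]$ of Eq.~\eqref{eq:fact}. Their remaining factors are $\Br(B\to X\tau\nu)\Br(\tau\to\tau_{\rm had})$ and $n_e[1]$, and the ratio is Eq.~\eqref{eq:count}.

This holds to all orders in $v$, for any weight that depends only on the muon and on the product of the charges. In the notation of Ref.~\cite{DFKN}, the terms in $\epsilon^{(2)},\dots,\epsilon^{(5)}$ and the mixing correction vanish. The $\epsilon^{(1)}$ term is kept exactly, as $\Br_eR(X)$ in the denominator.

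\subsection{Muon delay}

A $\tau$ from a $B$ decay has a speed below $0.8$, so Eq.~\eqref{eq:d} gives $\bar T_\mu\geq0$ for hard muons. Equations~\eqref{eq:main} and~\eqref{eq:A} then imply, for $E_{\rm min}=0.30$~GeV,
\begin{equation}\label{eq:lower}
\frac{R(X)}{1+\Br_eR(X)}\geq\frac{a\,\mathcal T}{0.985\,\kappa}\,.
\end{equation}
An excess established through this inequality could not be blamed on the $\tau$ spectrum or on the composition of $X$.

There are two ways to obtain an equality. The first is to replace the muon by a reconstructed $B^\pm$, and $z_\mu$ by the position of its vertex, so that $\bm A_\mu\to-\hat{\bm z}/\beta$. Then $\bar T_\mu=0$, and Eq.~\eqref{eq:A} limits the dependence on semitauonic dynamics to $\pm2.5\%$. The cost is the low tagging efficiency.

The second is to keep the inclusive sample and compute $\bar T_\mu$. Take $g=\theta(E-E_0)$ with $E_0>m_\tau/2$, and neglect the muon mass. We weight Eq.~\eqref{eq:michel} by $E^*/E$ and trade $c$ for $y'=2E/m_\tau=\xi(C+Sc)$. This gives $\delta_\mu[g]=\tau_\tau\Br(\tau\to\mu\nu\bar\nu)\Br(B\to X\tau\nu)\langle J\rangle$, where
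\begin{equation}
J=\frac1S\int_{2E_0/m_\tau}^{e^\eta}\frac{dy'}{y'}\int_{y'e^{-\eta}}^1d\xi\;\xi^2\,[\,3-2\xi+Pc\,(1-2\xi)\,]
\end{equation}
for $\zeta\equiv2E_0e^{-\eta}/m_\tau<1$, and $J=0$ otherwise. For $P=0$,
\begin{equation}
J=\frac{1}{2S}\left[-\ln\zeta-\frac23(1-\zeta^3)+\frac14(1-\zeta^4)\right].
\end{equation}

Relative to the first term of Eq.~\eqref{eq:main}, the correction is about $\bar E_e\langle J\rangle/(F_g\langle E^*\rangle)$, where $F_g$ is the fraction of primary muons selected. We take $E_0=1.6$~GeV and the round values $F_g=0.35$ and $\bar E_e=1.4$~GeV. For $P=0$ the correction then vanishes for $\eta<0.59$, and is $5\%$ at $\eta=0.7$ and $15\%$ at $\eta=0.8$. The limit for $b\to c$ transitions is $\eta=0.93$. The average $\langle J\rangle$ needs only the inclusive $\tau$ spectrum and polarisation, for which the heavy-quark expansion is available~\cite{FLNN,LT}. We have not evaluated it.

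\subsection{Size of the effect}

The following numbers are analytic estimates and involve no detector simulation. For $R(X)=0.22$ and $w=1$, the first term of Eq.~\eqref{eq:main} is $2.0\um\,$GeV. This corresponds to a mean delay of $1.5\um$, or a mean shift of $0.4\um$ in $z_e-z_\mu$. A $10\%$ measurement thus requires biases in this difference to be known to $0.04\um$, with a similar demand on the charm vertices. Prompt pairs from $e^+e^-\to e^+e^-\mu^+\mu^-$ provide a null sample. The threshold in Eq.~\eqref{eq:Emin} is also demanding, since Belle reached $0.4$~GeV in the $B$ frame~\cite{Belle}.

The difference of the $B$ decay times has a spread $\sqrt2\,\tau_B\simeq670\um$. For $N$ primary pairs this alone gives a relative error of about $480/\sqrt N$. With $F_g=0.35$ and an assumed pair efficiency of $50\%$, one has $N\simeq4.4\times10^6$ per ab$^{-1}$. The error is then $23\%$ at $1$~ab$^{-1}$ and $3\%$ at $50$~ab$^{-1}$. Secondary leptons and their subtraction will increase it, plausibly by a factor of a few. Removing hard electrons through $w$ would reduce the noise and enlarge the mean shift, at the price of a stronger dependence of $\mathcal A$ on the $\tau$ spectrum.

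The subtraction is only as accurate as its kernels. Applying Eq.~\eqref{eq:inv} to a charmed meson gives $\kappa_h=\tau_h\Br(h\to eX)\langle E^*\rangle$. With the rates and moments of Ref.~\cite{GK}, we find $\kappa_h\simeq3.6$, $23$ and $5.9\um\,$GeV for $D^0$, $D^+$ and $D_s$, the last including $D_s\to\tau\to e$. The right-sign yields of Eq.~\eqref{eq:yields} then contribute $1.3$, $2.4$ and $2.3$ times the signal. Independent normalisation errors of $2.5\%$ on these three terms would give a $9\%$ error on $R(X)$. This error can be reduced by charm measurements alone.

With a reconstructed $B^\pm$ and right-sign electrons, these are the only charmed mesons to subtract. In the inclusive sample the wrong-sign mesons also enter, and their contribution per $B$ decay is about $30$ times the signal. One should then choose $\Omega$ so that they largely cancel, using the same-sign pairs and the opening angle as in Ref.~\cite{ARGUS}. Equation~\eqref{eq:main} holds for any such choice.

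\section{Conclusions}

We have derived two relations between inclusive $\Upsilon(4S)$ dilepton data and $R(X)$. Equation~\eqref{eq:count} makes the proposal of Ref.~\cite{DFKN} exact with respect to mixing, charm decays and leptons from a single $B$ meson, without discarding events. Equation~\eqref{eq:main} also removes the need to identify a $\tau$. It rests on the fact that the mean energy-weighted displacement of an electron along the boost measures the invariant $\tau_\tau E^*$.

Neither relation involves the exclusive form factors, unmeasured decay modes or missing-mass templates that enter the present determination of $R(X)$. With a reconstructed $B^\pm$ and a $0.3$~GeV threshold, the dependence on semitauonic dynamics is bounded by $\pm2.5\%$, in the SM and beyond. This is to be compared with the $14\%$ modelling uncertainty of Ref.~\cite{BelleII}. With an inclusive muon, one obtains the lower bound~\eqref{eq:lower}, or an equality once the muon delay is computed.

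The gain is in model independence. The method is statistically much weaker than a missing-mass fit, it relies on precise charm decay data, and it places severe demands on tracking. We have not shown that Belle~II can meet these demands, which only a detector study can decide.

\end{document}
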